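# Distance integral Cayley graphs of reflection groups beyond normal generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster-Greenwood and Kriloff proved that the Cayley graph of an irreducible complex reflection group, with respect to all reflections, has integral distance spectrum. We prove that this remains true after deleting all reflections that fix a nonzero modular flat pointwise. For $G(r,p,n)$ we compute the resulting spectra and prove a converse for irreducible non-maximal parabolic subgroups when $p<r$. We also extend Poddar's theorem on normal Cayley graphs to a class of non-normal Cayley graphs of arbitrary finite groups.

## 1. Introduction

Let $G$ be a finite group, let $R=R^{-1}\subseteq G\setminus\{1\}$ generate $G$, and let $\ell_R$ be the word length. For $S\subseteq G$ write $\underline S=\sum_{s\in S}s$. The adjacency and distance matrices of $\mathrm{Cay}(G,R)$ are the matrices of
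$$\underline R\qquad\text{and}\qquad D_R=\sum_{g\in G}\ell_R(g)\,g$$
in the regular representation. The graph is *integral*, respectively *distance integral*, if the corresponding eigenvalues are integers. These eigenvalues are algebraic integers, so it suffices to prove that they are rational.

A subset of $G$ is *normal* if it is invariant under conjugation. It is *power-closed* if it is invariant under $g\mapsto g^u$ for all $u$ prime to $|G|$. The set $T$ of reflections of a complex reflection group $W$ has both properties.

### Previous results

- Renteln [Re] proved that $\mathrm{Cay}(W,T)$ is distance integral for real $W$. Foster-Greenwood and Kriloff [FK] extended this to all irreducible complex $W$, using a computer for the exceptional groups. They also computed the spectrum for $G(r,1,n)$.
- Wu, Guo, Yang and Feng [WGYF] determined the adjacency and distance splitting fields for normal generating sets. Poddar [Po] proved that these fields have the same degree. Hence every normal power-closed generating set gives a distance integral graph. This contains the theorem of [FK] and is the strongest generalization of it that I know.
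- Guo, Lytkina, Mazurov and Revin [GLMR, Corollary 3] proved that if $T$ is normal and power-closed and $P$ is any subgroup, then $\mathrm{Cay}(G,T\setminus P)$ has integral *adjacency* spectrum.

For non-normal sets, the distance results I know concern special situations, such as simple reflections in types $A,D,E$ [Re] and generalized dihedral and dicyclic groups [HL, BL].

### New results

Let $W$ act unitarily on $V$. A *flat* is an intersection of reflecting hyperplanes, with $V$ itself included. A flat $X$ is *modular* if $X+Y$ is a flat for every flat $Y$. In particular, $V$ and all reflecting hyperplanes are modular. Let $W_X$ be the pointwise stabilizer of $X$. For $P\le W$ put
$$\Gamma(W,P)=\mathrm{Cay}(W,T\setminus P).$$

**Theorem A.** *Let $W$ be an irreducible complex reflection group and $X\ne0$ a modular flat. Then $\Gamma(W,W_X)$ is connected and distance integral.*

The case $X=V$ is the main theorem of [FK]. In every other case the generating set is not normal, so [Po] does not apply.

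**Theorem B.** *Let $G$ be any finite group, $N\le G$, and $T\subseteq G\setminus\{1\}$ a normal set. Let $S\subseteq T\cap N$ be invariant under conjugation by $N$, and suppose that*
$$S\cap t^{-1}St=\varnothing\qquad\text{for all }t\in T\setminus N.$$
*Suppose that $R=T\setminus S$ is inverse-closed and generates $G$. Then the adjacency eigenvalues and the distance eigenvalues of $\mathrm{Cay}(G,R)$ generate the same field. The graph is distance integral if and only if $R$ is power-closed.*

The case $S=\varnothing$ gives Poddar's theorem.

**Theorem C.** *Let $W=G(r,p,n)$, and let $G(r,p,b)$ and $S_b$ act on the last $b$ coordinates.*

1. *For $0\le b<n$, the graph $\Gamma(W,G(r,p,b))$ is connected and distance integral.*
2. *If $r\ge2$, $(r,p)\ne(2,2)$ and $3\le b<n$, then $\Gamma(W,S_b)$ is connected and integral, but not distance integral.*
3. *Suppose $p<r$. Let $X$ be a flat with $\dim X\ge2$ such that $W_X$ acts irreducibly on $X^\perp$. Then $\Gamma(W,W_X)$ is distance integral if and only if $X$ is modular.*

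Part 2 shows that the distance analogue of [GLMR] is false, and that modularity cannot be dropped from Theorem A. Theorem 5 gives the spectra in part 1. Its case $b=0$ extends the distance eigenvalue formula of [FK] from $G(r,1,n)$ to all $G(r,p,n)$.

Theorems B and C use no computer calculation. Theorem A follows from Theorems B and C(1) together with a classification result of Hoge and Röhrle. We do not classify all parabolic subgroups $P$ for which $\Gamma(W,P)$ is distance integral.

## 2. Proof of Theorem B

Let $u$ be prime to $|G|$. Let $\sigma_u$ be the automorphism of the $|G|$-th cyclotomic field that raises $|G|$-th roots of unity to the power $u$. For $x=\sum x_gg\in\mathbb QG$, put $x^{(u)}=\sum x_gg^u$. The next lemma is a two-subgroup version of the standard Galois argument.

**Lemma 1.** *The map $x\mapsto x^{(u)}$ is multiplicative on $Z(\mathbb QG)$ and on $Z(\mathbb QN)$. If $x\in Z(\mathbb QG)+Z(\mathbb QN)$, then the eigenvalues of $x$ lie in the $|G|$-th cyclotomic field, and $\sigma_u$ fixes each of them if and only if $x^{(u)}=x$.*

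*Proof.* For $\chi\in\mathrm{Irr}(G)$, let $e_\chi$ be the central idempotent and $\omega_\chi$ the central character. Since $\chi(g^u)=\sigma_u\chi(g)$, we have $\omega_\chi(y^{(u)})=\sigma_u\omega_\chi(y)$ for $y\in Z(\mathbb QG)$. This gives multiplicativity. The same holds for $N$.

The nonzero products $e_\chi e_\psi$, with $\psi\in\mathrm{Irr}(N)$, are orthogonal idempotents with sum $1$. If $x=y+z$ with $y\in Z(\mathbb QG)$ and $z\in Z(\mathbb QN)$, then
$$x=\sum\bigl(\omega_\chi(y)+\omega_\psi(z)\bigr)e_\chi e_\psi,\qquad x^{(u)}=\sum\sigma_u\bigl(\omega_\chi(y)+\omega_\psi(z)\bigr)e_\chi e_\psi .$$
The lemma follows. ∎

*Proof of Theorem B.* Delete from $T$ and $S$ every $G$-conjugacy class contained in $S$. This preserves $R$ and the hypotheses. So we may assume that $T$ is the union of the conjugates of $R$.

**Step 1: $\ell_R=\ell_T$ on $G\setminus N$.** Let $g\notin N$. Among the shortest $T$-words for $g$, choose one with the fewest letters in $S$. It has a letter outside $N$.

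Suppose it also has a letter $s\in S$. Move this letter toward a nearest letter outside $N$, using $sx=x(x^{-1}sx)$ or $xs=(xsx^{-1})x$. The other letters do not change. The moving letter stays in $S$ while it passes letters of $N$, and it leaves $S$ when it passes the letter outside $N$. This contradicts the choice of the word.

The function $\ell_R-\ell_T$ is therefore supported on $N$, and it is invariant under conjugation by $N$. So Lemma 1 applies to both
$$\underline R=\underline T-\underline S\qquad\text{and}\qquad D_R=D_T+(D_R-D_T).$$

**Step 2: $D_R^{(u)}=D_R$ if and only if $\underline R^{(u)}=\underline R$.** The forward implication holds because $R=\ell_R^{-1}(1)$.

Conversely, suppose that $(u)$ fixes $\underline R$. Then it fixes $\underline T$ and $\underline S$, and by Lemma 1 it fixes all their powers. Now $\ell_T(g)$ is the least $k$ for which $g$ occurs in $\underline T^k$. Hence $\ell_T(g^u)=\ell_T(g)$, and Step 1 gives $\ell_R(g^u)=\ell_R(g)$ for $g\notin N$.

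Let $\pi:\mathbb QG\to\mathbb QN$ discard the terms outside $N$. This map is $\mathbb QN$-linear, commutes with $(u)$, and sends $Z(\mathbb QG)$ into $Z(\mathbb QN)$. Therefore
$$\pi(\underline R^k)=\sum_j(-1)^j\binom kj\,\pi(\underline T^{k-j})\,\underline S^j$$
is fixed by $(u)$ for every $k$. So $\ell_R(g^u)=\ell_R(g)$ for $g\in N$ too.

By Lemma 1, the two fields are fixed by the same automorphisms $\sigma_u$, namely those with $\underline R^{(u)}=\underline R$. Galois theory completes the proof. ∎

**Corollary 2.** *Let $W$ be a complex reflection group. Let $\mathcal B$ be a set of reflecting hyperplanes that is not $W$-invariant, and suppose each translate $w\mathcal B$ is equal to or disjoint from $\mathcal B$. Then the reflections whose hyperplanes are not in $\mathcal B$ generate $W$ and give a distance integral Cayley graph.*

*Proof.* Let $N\ne W$ be the stabilizer of $\mathcal B$, and let $S$ be the set of reflections with hyperplane in $\mathcal B$. Each $s\in S$ fixes a member of $\mathcal B$, so $S\subseteq N$. For $t\notin N$ we have $S\cap t^{-1}St=\varnothing$. There exists $t\in T\setminus N$, and the identity $s=t(t^{-1}st)t^{-1}$ shows that $T\setminus S$ generates $W$. Finally, $T\setminus S$ is power-closed. ∎

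For example, one may delete a single hyperplane in any irreducible group of rank at least two, or one of the five orthogonal triples of mirrors in $H_3$.

## 3. Word lengths in $G(r,p,n)$

Let $W=G(r,p,n)$, $\widehat W=G(r,1,n)$ and $\zeta=e^{2\pi i/r}$. These groups act on $\mathbb C^n$, with basis $e_1,\dots,e_n$.

Let $d_i$ be the diagonal matrix that multiplies $e_i$ by $\zeta$ and fixes the other basis vectors. Let $t_{ij}^k$, where $k\in\mathbb Z/r$ is a label, send $e_i\mapsto\zeta^ke_j$ and $e_j\mapsto\zeta^{-k}e_i$ and fix the other basis vectors. The reflections of $W$ are the $t_{ij}^k$ and the powers $d_i^c$ with $0\ne c\in p\mathbb Z/r\mathbb Z$. For $Y\subseteq[n]$, let $W(Y)$ be the subgroup of $W$ fixing all $e_i$ with $i\notin Y$. Define $\widehat W(Y)$ likewise, and put $\mathbf 1_Y=\sum_{i\in Y}e_i$.

The *cycles* of $w\in W$ are those of its underlying permutation, including cycles of length one. Let $\mathrm{cyc}(w)$ be their number. If $Y$ is a union of cycles, let $\mathrm{cyc}(Y)$ be the number of cycles in $Y$. Define its *weight* $\mathrm{wt}(Y)\in\mathbb Z/r$ by requiring that $\zeta^{\mathrm{wt}(Y)}$ be the product of the nonzero entries of $w$ in the columns indexed by $Y$.

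A *block* is a nonempty union $Y$ of cycles with $\mathrm{wt}(Y)\in p\mathbb Z/r\mathbb Z$. Let $w_Y\in W(Y)$ agree with $w$ on $\mathbb C^Y$, and set
$$\mathrm{cost}(Y)=|Y|+\mathrm{cyc}(Y)-\begin{cases}2&\text{if }\mathrm{wt}(Y)=0,\\1&\text{otherwise.}\end{cases}$$
Splitting a cycle of weight zero off a larger block lowers the total cost by exactly $2$.

**Lemma 3.**

*(a) Given a reflection factorization of $w$, form a graph on $[n]$ with an edge $ij$ for each factor $t_{ij}^k$. Each connected component $Y$ is a block, and at least $\mathrm{cost}(Y)$ factors lie in $W(Y)$.*

*(b) If $Y$ is a block and $h\in Y$, then $w_Y$ is a product of $\mathrm{cost}(Y)$ reflections. One factor is $d_h^{\mathrm{wt}(Y)}$ if $\mathrm{wt}(Y)\ne0$. The others have the form $t_{hj}^k$ with $j\in Y\setminus\{h\}$, and every such $j$ occurs.*

*Proof.* (a) The weight of $Y$ is the sum of the exponents of the diagonal factors on $Y$. So $Y$ is a block, and there is a diagonal factor on $Y$ if its weight is nonzero.

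Multiply the underlying transpositions on $Y$ one at a time. Say $x$ of them join two cycles and $y$ of them split a cycle. Then $\mathrm{cyc}(Y)=|Y|-x+y$, and connectedness gives $x\ge|Y|-1$. Hence $x+y\ge|Y|+\mathrm{cyc}(Y)-2$.

(b) Multiply $w_Y$ by $d_h^{-\mathrm{wt}(Y)}$. Then multiply by $\mathrm{cyc}(Y)-1$ transpositions $(h\,j)$ that merge all cycles in $Y$. The result is a single cycle of weight zero, so it is conjugate by a diagonal matrix to an ordinary cycle. An ordinary cycle on $Y$ is a product of the $|Y|-1$ transpositions $(h\,j)$ in some order. ∎

Consequently,
$$\ell_T(w)=\min_\Pi\sum_{Y\in\Pi}\mathrm{cost}(Y),\tag{1}$$
where $\Pi$ runs over the partitions of $[n]$ into blocks. This is Shi's formula [Sh]; see also [LW].

For the rest of this section and in Section 4, fix $a\ge1$ and $b=n-a\ge 0$, and put
$$A=\{1,\dots,a\},\qquad B=[n]\setminus A,\qquad R=T\setminus W(B).$$
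Let $f(w)$ be the number of $j\in B$ with $we_j=e_j$. The *score* of a family of blocks is the number of blocks plus the number of blocks of weight zero. Let $\nu(w)$ be the largest score of a partition of $[n]$ into blocks that all meet $A$.

**Lemma 4.** *The set $R$ generates $W$, and*
$$\ell_R(w)=n+\mathrm{cyc}(w)-\nu(w)-2f(w).$$

*Proof.* The total cost of a partition is $n+\mathrm{cyc}(w)$ minus its score.

In an $R$-factorization, every component disjoint from $A$ is a singleton $\{j\}$ with $we_j=e_j$. These components contribute at most $2f(w)$ to the score. The other components contribute at most $\nu(w)$, because the singletons can be absorbed into one of them without changing its weight. Lemma 3(a) gives the lower bound.

Conversely, take a partition attaining $\nu(w)$ and split off the $f(w)$ fixed singletons in $B$. Apply Lemma 3(b) to each remaining block, with $h\in A$. All resulting factors lie in $R$. ∎

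For $r=1$ this is the token swapping distance on a complete split graph, studied in [YAYH].

## 4. The spectrum, and the proof of Theorem C(1)

We use the following standard facts [Pu, MS]. The elements $d_i$ and the Jucys–Murphy elements
$$J_i=\sum_{j<i}\sum_{k\in\mathbb Z/r}t_{ji}^k$$
all commute. The irreducible $\widehat W$-modules $U_\lambda$ are indexed by $r$-tuples $\lambda$ of partitions of total size $n$. The module $U_\lambda$ has a basis $v_\tau$ indexed by the standard tableaux of shape $\lambda$, with
$$d_iv_\tau=\zeta^{k_i}v_\tau,\qquad J_iv_\tau=r\gamma_iv_\tau .$$
Here the entry $i$ lies in component $k_i\in\mathbb Z/r$, in a box of content (column minus row) $\gamma_i$. The vectors for which $1,\dots,a$ fill a given subshape $\mu$ span the $\mu$-isotypic component of $U_\lambda$ under $\widehat W(A)$.

Let $M\subseteq[n]$ meet $A$, and let $c\in(\mathbb Z/r)^M$. If $\sum c_i\notin p\mathbb Z/r\mathbb Z$, put $\varphi_M(c)=0$. Otherwise, consider the set partitions of $M$ whose parts all meet $A$ and have $c$-sum in $p\mathbb Z/r\mathbb Z$, and put
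$$\varphi_M(c)=n+|M|-\max\bigl(\#\text{parts}+\#\text{parts with sum }0\bigr).$$
For a tableau of shape $\lambda$ in which $1,\dots,a$ fill $\mu$, define
$$\eta(\lambda,\mu)=\sum_{M\cap A\ne\varnothing}\ \prod_{i\notin M}(r\gamma_i)\sum_{c\in(\mathbb Z/r)^M}\varphi_M(c)\,\zeta^{\sum_{i\in M}k_ic_i}.\tag{2}$$
This expression is symmetric in the pairs $(k_i,\gamma_i)$ with $i\in A$, and also in those with $i\in B$. So it depends only on $\lambda$ and $\mu$.

By Lemma 4, $D_R=\Delta-2F$, where
$$\Delta=\sum_{w\in W}\bigl(n+\mathrm{cyc}(w)-\nu(w)\bigr)w,\qquad F=\sum_{j\in B}\underline{W([n]\setminus\{j\})}.$$

For $k\in\mathbb Z/r$, let $V_k$ be the representation on $\mathbb C^n$ obtained by raising the nonzero matrix entries to the power $k$. Thus $V_0=\mathrm{triv}\oplus\mathrm{std}$ is the permutation representation of the quotient $S_n$.

**Theorem 5.** *The elements $\Delta$ and $F$ commute. The element $\Delta$ acts on the $\mu$-isotypic component of $U_\lambda$ as the integer $\eta(\lambda,\mu)$.*

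*Suppose $n\ge3$ and $b\ge1$, and put $q=|W|/(rn)$. Then $F$ vanishes on every irreducible $W$-module that occurs in no $V_k$. On the remaining modules it acts as follows.*

| Module | Eigenvalues of $F$ |
|---|---|
| $\mathrm{triv}$ | $bq$ |
| $V_k$, $k\ne0$ | $0$ on $\mathbb C^A$, and $q$ on $\mathbb C^B$ |
| $\mathrm{std}$ | $0$ on $\mathrm{std}\cap\mathbb C^A$, $\ \frac{nq}{n-1}$ on $\mathrm{std}\cap\mathbb C^B$, and $\frac{aq}{n-1}$ on $b\mathbf 1_A-a\mathbf 1_B$ |

*Proof.* The elements $d_i^c$ and $t_{ji}^k$ with $j<i$ are right coset representatives for $G(r,1,i-1)$ in $G(r,1,i)$. So each $w\in\widehat W$ is uniquely a product $u_1\cdots u_n$ of such representatives.

Multiplying by $u_i=d_i^{c_i}$ starts a new cycle of weight $c_i$. Multiplying by $u_i=t_{ji}^k$ inserts $i$ into the cycle of $j$ without changing its weight. Hence the set $M$ of indices with $u_i$ diagonal is the set of cycle minima, and the $c_i$ are the cycle weights. A cycle meets $A$ exactly when its minimum lies in $A$. Since $J_1=0$, we obtain
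$$\Delta=\sum_{M\cap A\neq\varnothing}\ \prod_{i\notin M}J_i\ \sum_c\varphi_M(c)\prod_{i\in M}d_i^{c_i}.$$
Thus $\Delta v_\tau=\eta(\lambda,\mu)v_\tau$. The element $F$ commutes with $\widehat W(A)$, so it preserves the isotypic components. It therefore commutes with $\Delta$.

The value $\varphi_M(c)$ depends only on which of the subgroups
$$\Bigl\{c:\sum_{i\in I}c_i=0\Bigr\},\qquad\Bigl\{c:\sum_{i\in I}c_i\in p\mathbb Z/r\mathbb Z\Bigr\}\qquad(I\subseteq M)$$
contain $c$. By inclusion–exclusion, $\varphi_M$ is an integer combination of indicator functions of intersections of these subgroups. The sum of a character over a subgroup is either zero or the order of the subgroup. So (2) is an integer.

Now let $n\ge3$. The stabilizer $W([n]\setminus\{j\})$ of $e_j$ has order $q$. The sum of its elements acts as $q$ times the orthogonal projection onto its fixed vectors. By Frobenius reciprocity, an irreducible module has such fixed vectors only if it occurs in the permutation module on the orbit $\{\zeta^ke_i\}$. That permutation module is $\bigoplus_kV_k$.

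In $V_k$ with $k\ne0$, the fixed space is $\mathbb Ce_j$. In $\mathrm{std}$ it is spanned by $e_j-\frac1n\mathbf 1_{[n]}$, which has squared norm $(n-1)/n$. Summing the projections over $j\in B$ gives the table. ∎

*Proof of Theorem C(1).* If $b\le1$, then $F$ is zero or the sum of the elements of a subgroup. Otherwise $n\ge3$ and the table applies. In both cases $F$ has rational eigenvalues. Since $F$ commutes with $\Delta$, the element $D_R=\Delta-2F$ has rational eigenvalues. ∎

Theorem 5 also determines the multiplicities, because $\mathbb C\widehat W=\bigoplus_\lambda U_\lambda^{\oplus\dim U_\lambda}$ restricts to $p$ copies of $\mathbb CW$. It has the following consequence for the graphs of [FK].

**Corollary 6.** *For irreducible $W$, the number of distinct distance eigenvalues of $\mathrm{Cay}(W,T)$ is bounded in terms of the rank of $W$ alone.*

*Proof.* There are finitely many exceptional groups, so let $W=G(r,p,n)$ and $b=0$. For each $M$, the proof above uses at most $2^{2^{n+1}}$ subgroups. The inner sum in (2) depends only on which of these subgroups lie in the kernel of the character. Finally, $|\gamma_i|<n$. ∎

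For symmetric groups, (2) has a closed form. Let $H_n=\sum_{i\le n}1/i$. For a partition $\lambda\ne(n)$ of $n$, put
$$h_\lambda=\prod_{(i,j)\in\lambda,\ (i,j)\ne(2,1)}(1+j-i).$$
Let $f^\lambda$ count the standard tableaux of shape $\lambda$, and let $f^\lambda_a$ count those with $1,\dots,a$ in the first row.

**Corollary 7.** *Let $n=a+b\ge3$ with $a,b\ge1$. The distance spectrum of $\mathrm{Cay}(S_n,\{(i\,j):i\le a,\ i<j\})$ is as follows. In the last two rows, $\lambda$ runs over the partitions of $n$ other than $(n)$ and $(n-1,1)$.*

| Eigenvalue | Multiplicity |
|---|---|
| $n!\,(n+H_n-2H_a)-2b\,(n-1)!$ | $1$ |
| $-(n-1)!$ | $(a-1)(n-1)$ |
| $-(n+1)(n-2)!$ | $(b-1)(n-1)$ |
| $(b-a-1)(n-2)!$ | $n-1$ |
| $h_\lambda$ | $f^\lambda f^\lambda_a$ |
| $-h_\lambda$ | $f^\lambda(f^\lambda-f^\lambda_a)$ |

*Proof.* For $r=1$ we have $\varphi_M=n+|M\cap B|-|M\cap A|$. Put
$$Q(x,y)=\prod_{i\in A}(x+\gamma_i)\prod_{i\in B}(y+\gamma_i).$$
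Since $\gamma_1=0$, formula (2) becomes $\eta=(nQ+\partial_yQ-\partial_xQ)(1,1)$.

For $\lambda=(n)$ this equals $n!(n+H_n-2H_a)$. For every other $\lambda$, the box $(2,1)$ gives a factor of $Q$ that vanishes at $(1,1)$. So $\eta=h_\lambda$ if $\mu=(a)$, and $\eta=-h_\lambda$ otherwise. Now subtract $2F$, using $q=h_{(n-1,1)}=(n-1)!$. ∎

The case $a=1$ is the star graph. For $n=4$ its distance eigenvalues are $62$, $2$ and $-10$, with multiplicities $1$, $17$ and $6$.

## 5. Proof of Theorem A

If $X=V$, apply Theorem B with $S=\varnothing$. If $X$ is a hyperplane, it is not $W$-invariant, since $W$ is irreducible and $X\neq0$. So Corollary 2 applies.

Suppose that $\operatorname{codim}X\ge2$. Then $W$ has rank at least three. It follows directly from the definition that a sum of modular flats is modular. By irreducibility, some reflection $t$ satisfies $tX\ne X$, and then $X+tX$ is a modular flat of dimension $\dim X+1$. Repeating this step if necessary, we obtain a modular flat of codimension exactly two.

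Hoge and Röhrle [HR, Theorems 1.2 and 1.3] proved that an irreducible reflection group of rank at least three with such a flat is either $S_n$ or $G(r,p,n)$ with $p<r$. For $S_n$ we work in $\mathbb C^n$ and add the fixed line to all flats. This does not affect modularity.

After conjugation by a diagonal element of $\widehat W$, any flat of these groups has the form
$$X=\mathrm{span}(\mathbf 1_{B_1},\dots,\mathbf 1_{B_d}),\qquad W_X=W(B_0)\times S_{B_1}\times\dots\times S_{B_d}.\tag{3}$$
Here $[n]=B_0\sqcup B_1\sqcup\dots\sqcup B_d$, and $B_0=\varnothing$ when $W=S_n$.

Call any nonzero normal vector to a reflecting hyperplane a *root*. Suppose $\alpha,\beta$ are roots with $\alpha\notin X^\perp$ and $0\ne\alpha+\beta\in X^\perp$. Then
$$X+(\alpha^\perp\cap\beta^\perp)=(\alpha+\beta)^\perp .$$
By modularity, $\alpha+\beta$ is a root, so it has at most two nonzero coordinates. This excludes the following configurations, in which $i,j,k,l$ are distinct and $s,s'\ge1$ are distinct.

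| Configuration | $\alpha$ | $\beta$ |
|---|---|---|
| $i,j\in B_s$ and $k,l\in B_{s'}$ | $e_i-e_k$ | $e_l-e_j$ |
| $p<r$, $\ i,j\in B_s$ and $k\in B_0$ | $e_i$ | $e_k-e_j$ |
| $p<r$ and $i,j,k\in B_s$ | $(\zeta-1)e_i$ | $e_j-\zeta e_k$ |

For $S_n$, it follows that only one $B_s$ has more than one element. For $p<r$, a set $B_s$ with $s\geq1$ and $|B_s|>1$ would force $\operatorname{codim}X=1$, so $X$ is a coordinate subspace. In both cases $W_X=W(B)$ for some $B\subsetneq[n]$, and Theorem C(1) applies. ∎

## 6. Proof of Theorem C(2) and C(3)

Assume $r\ge2$, $(r,p)\ne(2,2)$ and $3\le b<n$. Keep $A$, $B$ and $a=n-b\ge1$ as before, but now put
$$P=S_B,\qquad R=T\setminus P.$$
Adjacency integrality follows from [GLMR], or from Lemma 1.

### The word length

Call a cycle of $w$ *plain* if it has length at least two, lies in $B$, and has all its nonzero matrix entries equal to $1$. Let $\kappa(w)$ be the number of plain cycles.

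**Lemma 8.** *The set $R$ generates $W$, and $\ell_R(w)=\ell_T(w)+2\lceil\kappa(w)/2\rceil$.*

*Proof.* **Lower bound.** Take an $R$-factorization and a component $Y$ that contains $j$ plain cycles. Make each of these cycles a separate block, and let $\mathrm{cost}'(Y)$ be the total cost of the resulting pieces of $Y$. By (1), it suffices to show that at least $\mathrm{cost}'(Y)+2\lceil j/2\rceil$ factors lie in $W(Y)$.

The difference $\mathrm{cost}(Y)-\mathrm{cost}'(Y)$ is $2j$ if $Y$ contains a non-plain cycle, and $2j-2$ otherwise. So Lemma 3(a) suffices unless $Y$ is a single plain cycle.

In that case we need at least $|Y|+1$ factors. The number of non-diagonal factors is at least $|Y|-1$ and has the parity of $|Y|-1$. The number of diagonal factors is not one, since $\mathrm{wt}(Y)=0$. So if there are at most $|Y|$ factors, there are exactly $|Y|-1$. Their hyperplanes then contain a common nonzero vector of $\mathbb C^Y$. This vector is fixed by $w_Y$, so it is a multiple of $\mathbf 1_Y$. All these factors therefore lie in $P$, a contradiction.

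**Upper bound.** Call a sequence of reflections *linked* if it cannot be divided into two nonempty families with mutually orthogonal roots. We first show that a linked sequence with a factor outside $P$ can be replaced by a sequence in $R$ with the same length and product.

The Hurwitz moves $(s,t)\mapsto(t,t^{-1}st)$ and their inverses preserve the product, the generated group, and linkedness. Choose a sequence in the Hurwitz orbit with the fewest factors in $P$, and suppose it has such a factor. It also has a factor in $R$. Move the $P$-factors to the left. This conjugates $R$-factors by elements of $P$, so they stay in $R$.

By linkedness, some $P$-factor $s$ has a root that is not orthogonal to the root of some $R$-factor. Move $s$ unchanged to the right end of the $P$-factors. Commute it past orthogonal $R$-factors until it meets a non-orthogonal one, $t$. Replace $(s,t)$ by $(t,t^{-1}st)$.

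The new root is $\alpha_s+c\alpha_t$ with $c\ne0$, where $\alpha_s,\alpha_t$ are roots of $s,t$. A reflection lies in $P$ exactly when its root lies in the sum-zero subspace of $\mathbb C^B$. Hence $t^{-1}st\notin P$, contradicting minimality.

Now take a partition attaining (1). Each cycle of weight zero is a block on its own, since otherwise splitting it off would lower the cost. So if a block $Y$ is not a plain cycle and $w_Y\ne1$, then $w_Y\notin P$.

For such a block, consider the factorization in Lemma 3(b). Two of its roots can be orthogonal only if they involve the same index $j\neq h$. So the factorization is linked, except possibly when $Y=\{h,j\}$ and $w_Y=d_h^{-c}d_j^c$ with $c\ne0$. In that case:

- if $r\ge3$, write $w_Y=t_{hj}^{k+c}t_{hj}^k$ with $k\ne0,-c$;
- if $r=2$, then $p=1$, and we write $w_Y=d_hd_j$.

Thus every block other than a plain cycle has an $R$-factorization whose length is its cost.

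Finally, pair up the plain cycles. For a pair $C,C'$, concatenate their factorizations from Lemma 3(b) and append two copies of the involution $t_{ij}^1$, with $i\in C$ and $j\in C'$. If one cycle $C$ is left over, do the same with $i\in C$ and $j\in A$. Each resulting sequence is linked and has a factor outside $P$, so it can be replaced by a sequence in $R$. The total excess length is $2\lceil\kappa(w)/2\rceil$. ∎

### An irrational eigenvalue

The element $D_T$ is central and has integer eigenvalues. It therefore suffices to find an irrational eigenvalue of $E=D_R-D_T$ in some $W$-module.

Put $g_1=2$ and $g_j=(-2)^{j-1}$ for $j\ge2$. The binomial theorem gives $2\lceil\kappa/2\rceil=\sum_{j\ge1}\binom\kappa jg_j$. Counting subsets of the plain cycles in Lemma 8, we get
$$E=\sum_{Y\subseteq B,\ |Y|\ge2}z_Y\,\underline{W([n]\setminus Y)},\qquad z_Y=\sum_\sigma g_{\mathrm{cyc}(\sigma)}\,\sigma.\tag{4}$$
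Here $\sigma$ runs over the derangements of $Y$, and its cycles are counted on $Y$. The element $z_Y$ is central in $\mathbb QS_Y$.

**The module.** Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of the permutation module $V_0$. For $i\ne j$ put
$$y_i^j=\varepsilon_i-\frac1{n-1}\sum_{l\ne j}\varepsilon_l,\qquad L_j=\mathrm{span}\{y_i^j:i\ne j\}.$$
Consider the unitary $W$-module
$$L=\bigoplus_{j=1}^n e_j\otimes\Lambda^{b-2}L_j\ \subseteq\ V_1\otimes\Lambda^{b-2}V_0 .$$
For distinct $j,l\in B$, list $B\setminus\{j,l\}$ as $i_1,\dots,i_{b-2}$ and set
$$u_{jl}=\mathrm{sgn}(j,l,i_1,\dots,i_{b-2})\ e_j\otimes\bigl(y_{i_1}^j\wedge\dots\wedge y_{i_{b-2}}^j\bigr).$$
The sign is taken relative to the increasing order on $B$. This vector does not depend on the listing, and
$$\sigma u_{jl}=\mathrm{sgn}(\sigma)\,u_{\sigma j,\sigma l}\qquad(\sigma\in S_B).\tag{5}$$

Put $m=b-1\ge2$, and let $\mathsf J$ be the $m\times m$ all-ones matrix. For fixed $j$, the vectors $y_i^j$ with $i\in B\setminus\{j\}$ have Gram matrix $I-\mathsf J/(n-1)$, whose inverse is $I+\mathsf J/a$. The Gram matrix of the $u_{jl}$ is the cofactor matrix of $I-\mathsf J/(n-1)$. After a common rescaling, we therefore have
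$$\langle u_{jl},u_{j'l'}\rangle=\delta_{jj'}\,(a\,\delta_{ll'}+1).\tag{6}$$
In particular, the $u_{jl}$ are linearly independent. Let $L'$ be their span.

**The terms of (4).** Let $Y\subsetneq B$ and $Z=[n]\setminus Y$, so that $|Z|\ge2$. The diagonal subgroup of $W(Z)$ acts on the $j$-th summand of $L$ by a character, and this character is trivial exactly when $j\in Y$.

For $j\in Y$, the $S_Z$-module $L_j$ is the direct sum of the standard module of $S_Z$ and the fixed space with basis $\{y_i^j:i\in Y\setminus\{j\}\}$. Positive exterior powers of the standard module have no invariants. It follows that:

- if $|Y|\le b-2$, then $W(Z)$ has no nonzero fixed vector in $L$;
- if $Y=B\setminus\{l\}$, then its fixed space has the orthogonal basis $\{u_{jl}:j\in Y\}$.

By (5) and the centrality of $z_Y$,
$$z_{B\setminus\{l\}}\,u_{jl}=\rho\sum_{j'\in B\setminus\{j,l\}}u_{j'l},\qquad\rho=\frac1{m-1}\sum_\sigma\mathrm{sgn}(\sigma)\,g_{\mathrm{cyc}(\sigma)}.$$
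The last sum is over the derangements of $m$ points. Every summand has sign $(-1)^{m-1}$, so $\rho\ne0$.

Write vectors of $L'$ as $\sum x_{jl}u_{jl}$, and define
$$(K_1x)_{jl}=\sum_{l'\in B\setminus\{j\}}x_{jl'},\qquad(K_2x)_{jl}=\sum_{j'\in B\setminus\{l\}}x_{j'l}.$$
By (6), the terms of (4) with $|Y|=b-1$ together act on $L'$ as $\rho'(K_2-1)(K_1+a)$, where
$$\rho'=\frac{\rho\,|G(r,p,a+1)|}{a+1}\in\mathbb Q\setminus\{0\}.$$
The group $W(A)$ fixes $L'$ pointwise. Hence
$$E|_{L'}=|W(A)|\,z_B+\rho'\,(K_2-1)(K_1+a).\tag{7}$$

**An invariant plane.** Let $\xi=(1,-1,0,\dots,0)\in\mathbb Q^B$. Define $x',x''\in L'$ by $x'_{jl}=\xi_j$ and $x''_{jl}=\xi_l$. These vectors are independent because $b\ge3$. By (5), both lie in the $S_B$-isotypic component of type $\mathrm{sgn}\otimes\mathrm{std}$. So $z_B$ acts on both by the same rational scalar. Moreover,
$$K_1x'=mx',\quad K_1x''=-x',\quad K_2x'=-x'',\quad K_2x''=mx''.$$
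Thus $(K_2-1)(K_1+a)$ acts on their span by the matrix
$$\begin{pmatrix}-(a+m)&1\\-(a+m)&1+a(m-1)\end{pmatrix}.$$
Its characteristic polynomial has discriminant
$$\delta=a^2m^2+2a(m-1)(m+2)+(m-1)^2.$$
With $s=m(a+1)$, we have
$$\delta=(s-1)^2+4a(m-1)=(s+1)^2-4(a+m).$$
So $\delta$ lies strictly between $(s-1)^2$ and $(s+1)^2$, and its parity differs from that of $s^2$. Hence $\delta$ is not a square. By (7), $E$ has an irrational eigenvalue. This proves Theorem C(2). ∎

For example, deleting the three reflections of a parabolic subgroup $S_3$ from the Weyl group of type $B_4$ produces distance eigenvalues in $\mathbb Q(\sqrt{13})\setminus\mathbb Q$.

*Proof of Theorem C(3).* By (3) and the irreducibility of $W_X$ on $X^\perp$, there are three cases, up to conjugation in $\widehat W$.

- $X$ is a coordinate subspace. It is modular, since adding coordinate vectors to any flat gives another flat when $p<r$. The graph is distance integral by part 1.
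- $W_X=S_2$. Then $X$ is a reflecting hyperplane, hence modular. The graph is distance integral by Corollary 2.
- $W_X=S_b$ with $b\ge3$. Since $\dim X=n-b+1\ge2$, we have $b<n$. The flat is not modular, by the last row of the table in Section 5. The graph is not distance integral by part 2. ∎
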